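# The first-order Westervelt system with memory: a counterexample and short proofs of corrected theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our aim was a simpler proof of the main theorem of Lehner and Meliani [LM]. That theorem is false as stated, so no proof at full strength exists. It fails for arbitrarily small data, for every admissible domain and kernel. We give the counterexample, locate the error, and prove three corrected theorems.

- Without a boundary, the claimed Sobolev regularity and estimate hold.
- With Dirichlet conditions and nonzero kernels, the claimed Sobolev regularity holds for compatible data.
- For fractional kernels, all the data of [LM] give a unique solution of lower regularity.

None of these results needs small data.

## 1. Introduction

Let $d\le3$ and $u=(p,v)\in\mathbb R^{1+d}$. We study

$$A_0u_t+A(u)\nabla u-J*\Delta u=g,\qquad u(0)=u_0,\qquad u|_{\partial\Omega}=0,\tag{1}$$

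where $A(z)\nabla u=\sum_jA_j(z)\partial_ju$ and

$$A_j(p,v)=\begin{pmatrix}\vartheta v_j&(1+\alpha+\lambda p)e_j^\top\\ (1+\beta+\mu p)e_j&\kappa e_jv^\top\end{pmatrix}.$$

The matrix $A_0$ is constant, symmetric and positive definite. The coefficients $\alpha,\beta\in H^4(\Omega)$ satisfy $\|\alpha\|_\infty,\|\beta\|_\infty<1$. The kernel $J=(J_0,\dots,J_d)\in L^1(0,T)$ acts componentwise by convolution in time. The Westervelt case is $\mu=\kappa=0$.

Write
$$L_zu=A_0u_t+A(z)\nabla u-J*\Delta u,\qquad Q(z,u)=(A(z)-A(0))\nabla u.$$
Thus $Q$ is bilinear in $z$ and $\nabla u$, with constant coefficients. An unlabelled norm of a function is its $L^2(\Omega)$ norm. On $(0,\tau)$ and $(0,T)$ respectively, set
$$\mathcal U_\tau=L^\infty H^4\cap H^1H^3\cap W^{1,\infty}H^2,\qquad \mathcal V=L^1H^4\cap L^\infty H^2.$$
A subscript $\diamond$ means that the function and its Laplacian vanish on $\partial\Omega$.

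### Previous results

Kaltenbacher and Lehner [KL] derived the model and proved well-posedness in the parabolic case $J=\delta_0$. Lehner [L] treated other boundary conditions in that case. For $J=0$ and $\vartheta=\kappa$ on $\mathbb R^d$, [LM, Theorem 1.5] applies Kato's theory [K]. The main result of [LM] is the following.

> **Claim** ([LM, Theorem 1.3]). Let $\mu=\kappa=0$ and let $\Omega$ be a bounded $C^{4,1}$ domain. Let $J$ be completely monotone, and either nonconstant or zero. For all sufficiently small $u_0\in H^4_\diamond$ and $g\in\mathcal V_\diamond$, problem (1) has a unique solution in $\mathcal U_{\tau,\diamond}$ for some $\tau>0$, and $\|u\|_{\mathcal U_\tau}\le C(\|u_0\|_{H^4}+\|g\|_{\mathcal V})$.

For more singular kernels, [LM, Theorem 1.4] replaces smallness by a bound on $\|p_0\|_\infty$. We know of no other proof or correction of these statements.

### New results

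**Theorem A.** *Let $\Omega$ be a bounded $C^{4,1}$ domain, and let $\phi>0$ be its first Dirichlet eigenfunction. Take any $J\in L^1$, any $g\in\mathcal V_\diamond$, and $u_0=(\varepsilon\phi,0)\in H^4_\diamond$ with $\varepsilon\ne0$. Then (1) has no solution in $\mathcal U_\tau$ for any $\tau>0$. In particular, Theorems 1.3 and 1.4 of [LM] are false.*

The simplest instance is $\Omega=(0,\pi)$, $u_0=(\varepsilon\sin x,0)$, $g=0$.

In the positive results, each $J_i$ is completely monotone on $(0,\infty)$ and integrable near $0$. This is the sense used in the proofs in [LM], and it covers all the examples there.

To define compatible data, extend a function $w$ by zero to $t<0$ and put
$$|w|_n=\max_{|\nu|\le n}\|\partial^\nu w\|_{L^\infty L^2}.$$
Here $\partial^\nu$ is a space-time derivative, taken across $t=0$.

**Definition.** The data $(u_0,g)$ are *compatible* if there is $\bar u\in C^\infty((0,T];H^4\cap H^1_0)$ such that:

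- $t^k\partial_t^{k+1}\bar u\in L^\infty H^4$ for all $k\ge0$, and $\bar u(0)=u_0$;
- the residual $f=g-L_{\bar u}\bar u$, extended by zero, satisfies $[f]:=|f_t|_2+\|\partial_t^4f\|_{L^1L^2}<\infty$ on $(-\infty,T)$.

This says that (1) can be solved to finite order at $t=0$. For example, $(0,g)$ is compatible whenever $[g]<\infty$, with $\bar u=0$. If $\alpha,\beta$ are smooth, all smooth data supported away from $\partial\Omega$ are compatible (Proposition 3).

**Theorem B.** *Let $\mu=\kappa=0$, and let $A_0$ be block diagonal with respect to $(p,v)$. Let $u_0\in H^4$ satisfy $1+\alpha+\lambda p_0\ge c>0$. In each case below there is $\tau>0$ such that (1) has a solution $u\in\mathcal U_\tau$. It is unique in this class, also on every shorter interval.*

*(a) $\Omega=\mathbb T^d$ or $\mathbb R^d$, and $g\in\mathcal V$. Here $J=0$ is allowed, and*
$$\|u\|_{\mathcal U_\tau}\le C(\|u_0\|_{H^4}+\|g\|_{\mathcal V}).$$

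*(b) $\Omega$ is a bounded $C^{4,1}$ domain, no $J_i$ is identically zero, and the data are compatible. Then $|u-\bar u|_4\le C[f]$ on $(0,\tau)$.*

*The constant $C$ depends on the data only through $c$ and an upper bound for $\|u_0\|_{H^3}$.*

The physical $A_0$ is diagonal. The symmetrization in [LM] also needs the block structure, although it is not stated there.

**Theorem C.** *Let $\Omega$ be a bounded $C^{4,1}$ domain, with no further restriction on $A_0,\lambda,\vartheta,\mu,\kappa$. Suppose that the Laplace transforms satisfy*
$$\hat J_i(\eta)=b_i\eta^{-a_i}(1+o(1))\quad\text{as }|\eta|\to\infty,\ \operatorname{Re}\eta\ge1,$$
*with $b_i>0$ and $0<a_i<1$. Put $a=\max a_i$ and fix $\frac32<s<\min\{2,\frac12+\frac2{1+a}\}$.*

*For all $u_0\in H^s\cap H^1_0$ and $g\in L^\infty H^1$ there is $\tau>0$ such that (1) has a unique distributional solution in $C([0,\tau];H^s\cap H^1_0)$. It satisfies*
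$$\|u\|_{L^\infty H^s}\le C(\|u_0\|_{H^s}+\|g\|_{L^\infty H^1}),$$
*with $C$ independent of the data.*

Theorem C includes the Kuznetsov system. It covers the Abel, regularized Abel and Mittag-Leffler kernels of [LM], whose transforms are multiples of $\eta^{-a}$, $(\eta+b)^{-a}$ and $\eta^{-a}(1+\eta^{-b})^{-1}$ with $b>0$.

We make no existence claim for the Dirichlet problem with $J=0$, or with bounded kernels and incompatible data.

### Method and credit

One Grönwall estimate (Lemma 1) replaces both nonlinear coercivity lemmas of [LM]. It also removes the smallness condition and the extra kernel assumption that those lemmas require. We differentiate only in directions that preserve the boundary condition, so no boundary terms arise.

The symmetrizer is that of [LM]. Representing memory by internal variables is classical; see [S], and [I] for the unweighted form of identity (5) below. The iteration is the usual one for hyperbolic systems [K]. Recovering space derivatives from time derivatives follows [DH]. Theorem C uses the Laplace-transform method of [P, §3] and a Fujita–Kato fixed point argument; see [AS] for related equations with memory.

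Besides Sobolev embeddings and elliptic regularity, we use two classical facts about kernels [GLS, Chapter 5]. First, by Bernstein's theorem there are nonnegative measures $m_i$ with

$$J_i(t)=\int_{[0,\infty)}e^{-\xi t}\,dm_i(\xi),\qquad \int\frac{dm_i(\xi)}{1+\xi}<\infty.\tag{2}$$

Second, if $J_i\not\equiv0$, there is a locally finite measure $\mathfrak r_i$ on $[0,\infty)$ with $\mathfrak r_i*J_i=1$.

## 2. Proof of Theorem A

Elliptic regularity and $\Delta\phi=-\ell_1\phi$, with $\ell_1>0$, give $\phi\in H^4_\diamond$.

Suppose that $u\in\mathcal U_\tau$ solves (1). The traces of $u$, $u_t$ and $g$ vanish. Hence the trace of the velocity equation is
$$(1+\beta)\nabla p=(J_i*\Delta v_i)_{i=1}^d\quad\text{on }\partial\Omega,\ \text{for a.e. }t.$$
The right side tends to zero as $t\to0$, because
$$\|(J*\Delta u)(t)\|_{H^2}\le C\|J\|_{L^1(0,t)}\|u\|_{L^\infty H^4}.$$
Since $u\in C([0,\tau];H^3)$ and $1+\beta>0$, we obtain $\nabla p_0=0$ on $\partial\Omega$. But then
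$$0=\int_{\partial\Omega}\partial_np_0=\int_\Omega\Delta p_0=-\varepsilon\ell_1\int_\Omega\phi\ne0.\qquad\square$$

**The error in [LM].** In Appendix B of [LM], the Galerkin residual $r^N$ is orthogonal to a span of Dirichlet eigenfunctions. The authors apply $\Delta$ termwise to its eigenfunction expansion and conclude that $(\Delta r^N,\varphi)=0$ for $\varphi$ in that span. Green's formula gives instead
$$(\Delta r^N,\varphi)=-\int_{\partial\Omega}r^N\cdot\partial_n\varphi .$$
This is exactly the boundary term that the argument was meant to eliminate. It does not vanish in general. The linear result [LM, Theorem 3.1] is also false, since the proof above applies to the linear symmetric system with constant coefficients.

## 3. Proof of Theorem B

Let $R$ be a radius, to be fixed below, and let $\tau\le\min(1,T)$. Define
$$\mathcal B=\begin{cases}\{z:\ z(0)=u_0,\ \|z\|_{\mathcal U_\tau}\le R\}&\text{in case (a)},\\ \{\bar u+\zeta:\ |\zeta|_4\le R\}&\text{in case (b)}.\end{cases}$$

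Constants $C$ depend only on the equation, $\Omega$, $c$ and a bound for $\|u_0\|_{H^3}$. Constants $C_R$ may also depend on $R$ and $\bar u$. Neither depends on $\tau$, which is chosen last. In case (a), $H^1_0$ means $H^1$.

Every $z\in\mathcal B$ satisfies $\|z(t)-u_0\|_{H^3}\le C_R\sqrt\tau$. Let $q$ be its pressure component. For small $\tau$ we therefore have

$$1+\alpha+\lambda q\ge c/2,\qquad \|z\|_{L^\infty H^3}\le C,\qquad \|z\|_{W^{1,\infty}((0,\tau)\times\Omega)}\le C_R.\tag{3}$$

### The energy estimate

**Lemma 1.** *Assume (3), and let $\tau$ be small in terms of $C_R$. Let $0\le\varepsilon\le1$, and let $w\in W^{1,1}L^2\cap L^2H^1_0$ satisfy $L_zw-\varepsilon\Delta w=h\in L^1L^2$. Then on every interval $(0,t)\subset(0,\tau)$,*

$$\|w\|_{L^\infty L^2}+\|J*\nabla w\|_{L^2L^2}\le C\big(\|w(0)\|+\|h\|_{L^1L^2}\big),\tag{4}$$

*uniformly in $\varepsilon$. In case (b), $\|1*\nabla w\|_{L^\infty L^2}$ obeys the same bound.*

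*Proof.* Put
$$S=\operatorname{diag}(S_0,\dots,S_d)=\operatorname{diag}\Big(1,\frac{1+\alpha+\lambda q}{1+\beta}I_d\Big).$$
Then $C^{-1}\le S_i\le C$, and $SA_0$ and $SA_j(z)$ are symmetric.

Let $y_{i,\xi}=e^{-\xi t}*\nabla w_i$. Then $\nabla w_i=\partial_ty_{i,\xi}+\xi y_{i,\xi}$ and $J_i*\nabla w_i=\int y_{i,\xi}\,dm_i$. Consequently

$$2S_i(J_i*\nabla w_i)\cdot\nabla w_i=\int\Big[\partial_t\big(S_i|y_{i,\xi}|^2\big)+(2\xi S_i-\partial_tS_i)|y_{i,\xi}|^2\Big]dm_i.\tag{5}$$

We may integrate this in $x$ and $t$ by Fubini's theorem, using (2) and $\|y_{i,\xi}\|_{L^2L^2}\le C(1+\xi)^{-1}\|\nabla w\|_{L^2L^2}$. Define
$$E=(SA_0w,w)+\sum_i\int(S_iy_{i,\xi},y_{i,\xi})\,dm_i,\qquad H=\sum_i\int\xi\,(S_iy_{i,\xi},y_{i,\xi})\,dm_i .$$
By Cauchy–Schwarz and (2), $\|J*\nabla w\|^2\le C(E+H)$.

Test the equation with $2Sw$. The first-order term equals $-\sum_j(\partial_j(SA_j)w,w)$. The viscous term is at least $-C_R\|w\|^2$, by Young's inequality. With (5) we get
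$$E'+2H\le C_RE+C_R\|J*\nabla w\|\,\|w\|+C\|h\|\,\|w\|,$$
and hence
$$E'+H\le C_RE+C\|h\|\sqrt E.$$
For small $\tau$, integration bounds $\sup E+\int H$ by $C(\|w(0)\|+\|h\|_{L^1L^2})^2$. This proves (4).

Finally, $1*\nabla w_i=y_{i,\xi}+\xi\,(1*y_{i,\xi})$ for every $\xi$. In case (b), average this over a bounded interval of positive $m_i$-measure. The result is $\|1*\nabla w\|\le C\sup\sqrt E$. $\square$

### The linear problem

We use repeatedly that, for $d\le3$ and integers $i,j\ge0$,

$$\|\varphi\psi\|\le C\|\varphi\|_{H^i}\|\psi\|_{H^j}\quad\text{if }i+j\ge2.\tag{6}$$

**Lemma 2.** *Take $R=C(\|u_0\|_{H^4}+\|g\|_{\mathcal V})$ in case (a) and $R=C[f]$ in case (b), with $C$ large enough. If $\tau$ is small, then for each $z\in\mathcal B$ the equation $L_zu=g$ has a solution $u\in\mathcal B$ with values in $H^1_0$.*

*Proof.* In case (a), put $w=u$ and $h=g$, and let $D^k$ denote any space derivative of order $k$. Mollify $\alpha,\beta,z,u_0,g$ in $x$.

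In case (b), write $z=\bar u+\zeta$. Put $w=u-\bar u$, $h=f-Q(\zeta,\bar u)$ and $D=\partial_t$. Mollify $\zeta$ and $f$ in time, with a mollifier supported in $[\delta,2\delta]$. Then $h$ and all solutions constructed below vanish for $t\le\delta$. So $D$ commutes with $J*$ on these solutions, and the singularity of $\bar u$ at $t=0$ plays no role in Step 1.

In both cases the equation is $L_zw=h$. Mollification preserves (3) and does not increase the norms of the coefficients or data. It suffices to prove the asserted bounds for the mollified problem and then take a weak-\* limit.

**Step 1: smooth solutions.** Fix $0<\varepsilon\le1$. Project $L_zw-\varepsilon\Delta w=h$ and the initial datum with the spectral projection $1_{[0,N]}(-\Delta)$, which commutes with $D$. The result is a linear Volterra equation with bounded operators. Let $w_N$ be its solution.

Apply $D^k$, test with $D^kw_N$, and sum over $k\le n$. The memory terms have nonnegative time integral, by (5) with $S_i=1$. The viscosity absorbs the first-order terms. Grönwall's inequality bounds each $D^kw_N$ in $L^\infty L^2\cap L^2H^1_0$, uniformly in $N$. A weak limit $w$ satisfies, for every $k$,

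$$(L_z-\varepsilon\Delta)D^kw=D^kh-[D^k,A(z)]\nabla w,\tag{7}$$

and $D^kw$ has the regularity required in Lemma 1.

The commutator involves only $\nabla D^jw$ with $j<k$. Lemma 1 applied to $D^{j+1}w$ controls this term: directly in case (a), and through $\nabla D^jw=1*\nabla D^{j+1}w$ in case (b). Thus
$$M_n(t)=\sum_{k\le n}\|D^kw\|_{L^\infty(0,t;L^2)}+\sum_{k<n}\|\nabla D^kw\|_{L^\infty(0,t;L^2)}$$
satisfies $M_n(t)\le K_n+K_n\int_0^tM_n$, with $K_n$ independent of $\varepsilon$. Let $\varepsilon\to0$. We obtain a solution of $L_zw=h$ with $D^kw\in L^\infty H^1_0$ for all $k$.

In case (b), put $F=A_0w_t+A(z)\nabla w-h$, so that $J*\Delta w=F$. Convolving with $\mathfrak r$ and differentiating gives

$$\Delta w=\mathfrak r*F_t.\tag{8}$$

Since $h\in C^\infty([0,\tau];H^2)$, three applications of elliptic regularity give $w\in C^\infty([0,\tau];H^4)$.

**Step 2: the bound in case (a).** Let $\rho=\|u_0\|_{H^4}+\|g\|_{\mathcal V}$. By (6), the commutator in (7) has norm at most $C_R\|u\|_{H^4}$ for $k\le4$. Lemma 1 gives
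$$\|u\|_{L^\infty H^4}+\|J*\nabla u\|_{L^2H^4}\le C\rho+C_R\tau\|u\|_{L^\infty H^4}.$$
The last term is absorbed for small $\tau$.

Each term on the right of $A_0u_t=g-A(z)\nabla u+J*\Delta u$ is now bounded by $C\rho$ in $L^\infty H^2\cap L^2H^3$. Here we use (3), $J\in L^1$, and $\|g\|_{H^3}^2\le C\|g\|_{H^2}\|g\|_{H^4}$. Hence $\|u\|_{\mathcal U_\tau}\le C\rho$, with $C$ independent of $R$.

**Step 3: the bound in case (b).** Repeated integration from $t=0$ gives

$$\|\partial^\nu w(t)\|_{H^l}\le Ct^j|w|_{|\nu|+l+j},\qquad |w|_3\le\tau|w|_4,\tag{9}$$

and likewise for $\zeta$. Suppose that $|\nu|\le4$ and that $\partial^\nu$ contains at most two space derivatives. We claim that

$$\|[\partial^\nu,A(z)]\nabla w\|_{L^\infty L^2}\le C_R|w|_{|\nu|},\qquad \|\partial^\nu Q(\zeta,\bar u)\|_{L^\infty L^2}\le C_R|\zeta|_{|\nu|}.\tag{10}$$

Expand by Leibniz's rule. There are three kinds of terms, each bounded by (6) and (9).

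- In the commutator, $i\ge1$ derivatives fall on $\alpha$, $\beta$ or $\zeta$, or $i\ge1$ purely spatial derivatives fall on $\bar u$. That factor is bounded in $H^{4-i}$. The other is $O(|w|_{|\nu|})$ in $H^{i-1}$.
- In the commutator, the derivatives on $\bar u$ include $k\ge1$ time derivatives. That factor is $O(t^{1-k})$ in $H^2$. The other is $O(t^{k-1}|w|_{|\nu|})$ in $L^2$.
- In $Q$, $k$ time derivatives and $l$ space derivatives fall on $\nabla\bar u$. That factor is $O(t^{-k})$ in $H^{3-l}$. The other is $O(t^k|\zeta|_{|\nu|})$ in $H^l$.

Put $n_k=\|\partial_t^kw\|_{L^\infty H^{4-k}}$. Apply Lemma 1 to $\partial_t^4w$, using (7), (10) and Poincaré's inequality:
$$n_4+n_3\le C[f]+C_R\tau(|w|_4+|\zeta|_4).$$
For $k=2,1,0$, elliptic regularity in (8), together with (3) and (10), gives
$$n_k\le C\|\partial_t^{k+1}F\|_{L^\infty H^{2-k}}\le C(n_{k+2}+n_{k+1}+[f])+C_R(|w|_3+|\zeta|_3).$$
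Combining these inequalities with (9), we get
$$|w|_4\le C_1[f]+C_R\tau(|w|_4+R),$$
with $C_1$ independent of $R$. If $R\ge3C_1[f]$ and $C_R\tau\le\frac13$, then $|w|_4\le R$. $\square$

### The iteration

Start from $u^0=u_0$ in case (a) and $u^0=\bar u$ in case (b). By Lemma 2, choose $u^{n+1}\in\mathcal B$ with values in $H^1_0$ and $L_{u^n}u^{n+1}=g$. Then
$$L_{u^n}(u^{n+1}-u^n)=-Q(u^n-u^{n-1},u^n).$$
Lemma 1 gives
$$\|u^{n+1}-u^n\|_{L^\infty L^2}\le C_R\tau\|u^n-u^{n-1}\|_{L^\infty L^2}.$$
For small $\tau$ the sequence converges in $L^\infty L^2$. By weak-\* compactness its limit $u$ lies in $\mathcal B$ and solves (1). The choice of $R$ gives the stated estimates.

If $\tilde u\in\mathcal U_{\tau'}$ is another solution with $\tau'\le\tau$, then $L_u(\tilde u-u)=-Q(\tilde u-u,\tilde u)$. Since $\nabla\tilde u$ is bounded, Lemma 1 and Grönwall's inequality give $\tilde u=u$. $\square$

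## 4. Two complements on compatibility

**Proposition 3.** *Let $\alpha,\beta$ be smooth in $\Omega$. Then all $u_0\in C_c^\infty(\Omega)$ and $g\in C_c^\infty([0,T]\times\Omega)$ are compatible.*

*Proof.* Fix a compact subset of $\Omega$ containing the spatial supports of the data. Let $\mathcal C_n$ be the class of smooth functions on $(0,T]\times\Omega$ with spatial support in this set, such that $\partial_t^k\partial_x^ly=O(t^{n-k})$ for all $k,l$.

Clearly $1*\mathcal C_n\subset\mathcal C_{n+1}$ and $\mathcal C_0\cdot\mathcal C_n\subset\mathcal C_n$. Also $J*\mathcal C_n\subset\mathcal C_n$. To see this, differentiate
$$(J*y)(t)=\int_0^1tJ(t\sigma)\,y(t-t\sigma)\,d\sigma,$$
and use $t^k|J_i^{(k)}(t)|\le C_kJ_i(t/2)\in L^1(0,T)$, which follows from (2).

Define $u^0=u_0$ and
$$f^n=g-L_{u^n}u^n,\qquad e^n=A_0^{-1}(1*f^n),\qquad u^{n+1}=u^n+e^n.$$
Then $f^0\in\mathcal C_0$, and
$$f^{n+1}=J*\Delta e^n-A(u^{n+1})\nabla e^n-Q(e^n,u^n).$$
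By induction $f^n\in\mathcal C_n$ and $u^n-u_0\in\mathcal C_1$. Take $\bar u=u^4$. $\square$

The next example shows that the condition $\Delta u|_{\partial\Omega}=0$ must be dropped from the Claim, whatever compatibility conditions are imposed at $t=0$.

**Proposition 4.** *Let $\Omega=(0,1)$, $A_0=I$, $\alpha=\beta=\mu=\kappa=0$, and $J_0,J_1\not\equiv0$. There are arbitrarily small smooth $g\in\mathcal V_\diamond$, vanishing to infinite order at $t=0$, for which (1) with $u_0=0$ has no solution in any $\mathcal U_{\tau,\diamond}$.*

*Proof.* Let $\chi$ be smooth, equal to $1$ near $x=0$ and to $0$ near $x=1$. Put
$$u=\chi(x)\big(xc_1(t)+x^2c_2(t)+x^4c_4(t)\big),\qquad c_1=(\varepsilon e^{-1/t},0),\qquad g=L_uu.$$
Then, with a fixed bilinear map $P$,
$$g(t,0)=A_1(0)c_1-2J*c_2,\qquad g_{xx}(t,0)=2c_2'+P(c_1,c_2)-24J*c_4.$$
If $b$ is smooth and flat at $t=0$, then $J*c=b$ has the smooth flat solution $c=\mathfrak r*b'$. So we can choose $c_2$, and then $c_4$, to make both expressions vanish. Then $g\in\mathcal V_\diamond$ is flat at $t=0$ and has norm $O(\varepsilon)$.

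By Theorem B(b), every solution in $\mathcal U_\tau$ equals $u$ for small times. But $J*u_{xx}(\cdot,0)=A_1(0)c_1\ne0$ for all $t>0$. Hence $u\notin\mathcal U_{\tau,\diamond}$ for every $\tau>0$. $\square$

## 5. Proof of Theorem C

Let $Y^r$ be the domain of the power $r/2$ of the Dirichlet operator $-\Delta$. Then $Y^r=H^r$ for $0\le r<\frac12$, and $Y^r=H^r\cap H^1_0$ for $1\le r\le2$; see [G]. By the choice of $s$, we can fix $r\in(0,\frac12)$ such that
$$\omega:=\frac{s-r}2\quad\text{satisfies}\quad\theta:=(1+a)\omega<1.$$

Regard $J$ as a diagonal matrix. For each Dirichlet eigenvalue $\ell$, let the matrix $G_\ell(t)$ solve
$$A_0G_\ell'+\ell J*G_\ell=0,\qquad G_\ell(0)=A_0^{-1}.$$
The computation (5) with weight $1$ shows that $\int_0^t(J*y)\cdot y\ge0$ for every $y\in L^2(0,t)$. Hence $G_\ell$ is bounded on $[0,\infty)$, uniformly in $\ell$. Its Laplace transform is $B^{-1}$, where $B(\eta)=\eta A_0+\ell\hat J(\eta)$.

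Let $\operatorname{Re}\eta\ge\gamma$, with $\gamma\ge1$ large. Then $|\arg\hat J_i(\eta)|\le\psi$ for a fixed $\psi<\pi/2$. So $\eta$ and all the $\hat J_i(\eta)$ lie in one sector of opening $\pi/2+\psi<\pi$. With $W=\operatorname{diag}(|\eta|+\ell|\hat J_i|)^{1/2}$, it follows that
$$|\langle Bx,x\rangle|\ge C^{-1}|Wx|^2\quad(x\in\mathbb C^{1+d}),\qquad\text{so}\qquad|WB^{-1}W|\le C.$$

The numbers $(\eta+\xi)^{-1}$, $\xi\ge0$, lie in one quadrant. Thus (2) gives
$$|\eta\hat J_i'(\eta)|\le\int\frac{dm_i}{|\eta+\xi|}\le\sqrt2\,|\hat J_i(\eta)|,$$
and so $|W^{-1}B'W^{-1}|\le C/|\eta|$. From $(B^{-1})'=-B^{-1}B'B^{-1}$ we obtain
$$|(B^{-1})'(\eta)|\le\frac{C}{|\eta|\,(|\eta|+\ell|\eta|^{-a})}\le C\ell^{-\omega}|\eta|^{\theta-2}.$$
The function $-(B^{-1})'$ is the transform of $tG_\ell(t)$. Inverting it along $\operatorname{Re}\eta=\gamma/t$ gives

$$|G_\ell(t)|\le C\ell^{-\omega}t^{-\theta},\qquad0<t\le1.\tag{11}$$

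Let $G(t)$ act as $G_\ell(t)$ on each eigenspace. It is bounded and strongly continuous on $Y^s$. By (11),
$$\|G*h\|_{C([0,\tau];Y^s)}\le C\tau^{1-\theta}\|h\|_{L^\infty Y^r}.$$
Continuity holds because (11) remains true for slightly larger $\omega$, so the eigenfunction series converges uniformly.

Since $s>d/2$, multiplication maps $H^s\times H^r$ boundedly into $H^r$. Since also $r<s-1$, the map $u\mapsto A(u)\nabla u$ is the sum of a bounded linear and a bounded quadratic map from $Y^s$ to $Y^r$. Testing with eigenfunctions shows that, for $u\in C([0,\tau];Y^s)$, problem (1) is equivalent to
$$u(t)=G(t)A_0u_0+\big(G*(g-A(u)\nabla u)\big)(t).$$
For small $\tau$, the right side is a contraction of the ball of radius $C(\|u_0\|_{H^s}+\|g\|_{L^\infty H^1})$ into itself. This gives existence and the estimate.

The difference $e$ of any two solutions satisfies
$$\|e(t)\|_{Y^s}\le K\int_0^t(t-t')^{-\theta}\|e(t')\|_{Y^s}\,dt'$$
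for some $K$. The singular Grönwall inequality gives $e=0$. $\square$
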